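\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Mean Field Games of Controls with Controlled Common Noise:
Global Wellposedness of the Master Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
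We study mean field games of controls in which each agent chooses her drift
and, at a quadratic cost, her exposures to both the idiosyncratic and the
common noise. The master equation is then fully nonlinear, and the equilibrium
exposure to the common noise solves an integral equation whose kernel is a
second order derivative of the unknown. Under Lasry-Lions monotonicity we
prove that this equation has a unique smooth solution, in any dimension and on
any time horizon. The data need not be small, and the running cost need not be
convex in the state. For standard couplings we deduce that all approximate
open-loop equilibria of the $N$-player game converge, with mean square rate
$1/N$. An example shows that global solvability fails as soon as the exposure
to the common noise is cheaper than the exposure to the idiosyncratic noise.
\end{abstract}

\noindent{\bf Keywords.} Mean field game of controls, master equation,
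controlled common noise, volatility control, Lasry-Lions monotonicity

\medskip
\noindent{\it 2020 AMS Mathematics subject classification:}
35Q89, 49N80, 60H30, 91A16, 93E20

\section{Introduction}

Mean field games (MFGs) go back to Lasry-Lions \cite{LL} and
Huang-Malham\'e-Caines \cite{HMC}; see Carmona-Delarue \cite{CD} for a general
account. Their master equation describes the value $V(t,x,\mu)$ of an agent
with state $x$ in a population with distribution $\mu$. A global classical
solution yields a Markovian equilibrium for every initial distribution, and it
gives access to quantitative limit theorems for the $N$-player game. Such
solutions were constructed under Lasry-Lions monotonicity in \cite{CDLL,CCD},
and under displacement monotonicity in \cite{GMMZ}.

In a mean field game of controls (MFGC) the agents interact through the joint
law of their states and controls. Mou-Zhang \cite{MZ} found conditions under
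which monotonicity propagates along the MFGC master equation, as the first
step of a program for global wellposedness and convergence. Global
wellposedness has since been proved by Liu-Liu-Mou-Sun \cite{LLMS} and
Jackson-M\'esz\'aros \cite{JM}. In all these works the agents control only
their drift. In many applications, portfolio choice being the first example,
the main decision of an agent is how much of the aggregate risk to bear. This
leads to the dynamics
\begin{equation}\label{state}
dX_t=b(X_t,a_t,\nu_t)\,dt+\sigma_t\,dB_t+\theta_t\,dB^0_t ,
\end{equation}
where $B$ is the idiosyncratic noise, $B^0$ is the common noise, $\nu_t$ is
the conditional law of the population's states and drift controls, and all of
$\alpha=(a,\sigma,\theta)$ are controls. We consider the cost
\begin{equation}\label{cost}
\begin{gathered}
J(\alpha;\nu):=\E\Big[G(X_T,\mu_T)+\int_0^T\big[f(X_t,a_t,\nu_t)
+\ell(\sigma_t,\theta_t)\big]dt\Big],\\
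\ell(\sigma,\theta):=\frac1{2\e}\big(|\sigma-I|^2+|\theta-\beta I|^2\big),
\end{gathered}
\end{equation}
where $\mu_t$ is the first marginal of $\nu_t$, $\e>0$ and $\beta\ge0$.
Formally, $\e=0$ is the model of \cite{MZ}.

Two difficulties appear when $\e>0$. First, the optimal $\theta$ of one agent
depends on the volatility of the population's distribution, hence on the
$\theta$ of all the others. In equilibrium it solves an integral equation with
kernel $\pa_{x\mu}V$, and it then multiplies the second order derivatives of
$V$ in $\mu$. Second, the Hamiltonian is finite only if
$\pa_{xx}V\ge-\e^{-1}I$. Lasry-Lions monotonicity says nothing about this
constraint, and a nonconvex running cost pushes $V$ against it.

Volatility control has been studied from several sides. Barrasso-Touzi
\cite{BT} proved the existence of weak relaxed equilibria. Jackson-Tangpi
\cite{JT} and Bayraktar-Horikawa \cite{BH} obtained convergence rates under
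monotonicity conditions of displacement type. Portfolio games with controlled
common noise were solved, for special couplings, in \cite{LZ,SZ}. For general
master equations, the closest results are those of Mou-Zhang-Zhou. They proved
global wellposedness for controlled idiosyncratic volatility without common
noise in \cite{MZZ1}, and local wellposedness in \cite{MZZ2}. In these two
papers the optimal volatility involves $\pa_{xx}V$ but not $\pa_{x\mu}V$. We
know of no earlier global wellposedness result for classical solutions with
controlled common noise and general monotone couplings.

Our main result, Theorem \ref{thm-main}, gives one. If $H$ is strictly concave
in the momentum and satisfies the Lasry-Lions condition of \cite{MZ}, and $G$
is Lasry-Lions monotone and satisfies the constraint strictly, then the master
equation of \eqref{state}-\eqref{cost} has a unique smooth solution for all
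$d$, $T$, $\e$ and $\beta$. No growth condition is imposed on $H$. Theorem
\ref{thm-N} then gives the convergence of the $N$-player game.

The proof starts from the change of variable $y=x+\e\,\pa_xV$, which replaces
$V$ by its Moreau envelope. For a single agent this is an instance of convex
duality in stochastic control \cite{Bismut}. For the quadratic cost $\ell$ it
is the transform behind the Schr\"odinger-Bass bridge \cite{AHLMPT,HLMPT}.
Canonical transformations of master equations were introduced by
Bansil-M\'esz\'aros \cite{BM}, who shear the momentum rather than the
position. We apply the transform to the whole population, and it turns the
game into an MFGC with \emph{additive} noises. The new Hamiltonian is in
general neither concave nor monotone, so \cite{MZ,LLMS,JM} do not apply to it.
Moreover, the transform may cease to be invertible. Our contribution is the
chain of a priori estimates that resolves both problems:
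\begin{itemize}
\item Approaching the constraint would require an unbounded idiosyncratic
volatility, which is too costly. Hence $V$ stays uniformly away from it.
\item The Lasry-Lions form of $V$ is a concave function of the linearized flow
of the new game. All the It\^o corrections therefore have the good sign, and
monotonicity propagates.
\item These two facts give Lipschitz bounds for the transform and for its
inverse, uniformly in time.
\end{itemize}

We work on the torus and with the volatility cost in \eqref{cost}. Some
restriction on this cost is necessary. Example \ref{eg-counter} shows that the
theorem becomes false if $\theta$ is cheaper than $\sigma$, and in particular
if only $\theta$ is controlled. We do not treat the opposite case, nor
nonquadratic volatility costs.

Section \ref{sect-setting} describes the game, and Section \ref{sect-master}
states the main result. Section \ref{sect-conj} introduces the conjugate
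equation. Monotonicity is propagated in Section \ref{sect-LL}, the main result
is proved in Section \ref{sect-global}, and Section \ref{sect-N} treats the
$N$-player game. The Appendix contains three postponed proofs.

\section{Mean field games with controlled common noise}\label{sect-setting}

Let $\T:=\R^d/\mathbb Z^d$. For a compact set $E$, let $\cP(E)$ be the set of
probability measures on $E$ with the distance $W_2$, and put $\cP:=\cP(\T)$.
Functions on $\T$ are identified with periodic functions. State processes take
values in $\R^d$, and their laws are projected on $\T$. For matrices,
$A:A':=\tr(A^\top A')$ and $|A|^2:=A:A$.

We work on a product space $\Omega_0\times\Omega_1$. The first factor carries
a $d$-dimensional Brownian motion $B^0$ and its filtration $\{\cF^0_t\}$. The
second carries a $d$-dimensional Brownian motion $B$ and the filtration
$\{\cF^1_t\}$ generated by $B$ and an atomless $\sigma$-algebra. For a random
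variable $\xi$, we denote by $\cL_\xi$ and $\|\xi\|$ its law and its
$L^2$-norm with $\omega^0$ frozen. Thus $\cL_\xi$ is the conditional law given
the common noise. A tilde denotes a conditionally independent copy, and
$\tilde\E$ integrates over that copy only. Test variables $\xi,\eta,\dots$ in
the inequalities below are arbitrary elements of $L^2(\Omega_1;\R^d)$.

The controls in \eqref{state} are progressively measurable and square
integrable, and such that \eqref{state} and \eqref{cost} are well defined with
a square integrable drift. A \emph{mean field equilibrium} is a pair
$(\alpha,\nu)$ such that $\alpha$ minimizes $J(\cdot\,;\nu)$ and
$\nu_t=\cL_{(X_t,a_t)}$.

The drift control is eliminated as in \cite{MZ}. Suppose that
$a\mapsto p\cdot b(x,a,\nu)+f(x,a,\nu)$ has a unique minimizer
$\phi(x,p,\nu)$. Suppose also that, for each $\rho=\cL_{(\xi,\pi)}$, the
equation $\nu=\cL_{(\xi,\phi(\xi,\pi,\nu))}$ has a unique solution
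$\Phi(\rho)$. Set
\begin{equation}\label{H}
H(x,p,\rho):=\inf_a\big[p\cdot b(x,a,\Phi(\rho))+f(x,a,\Phi(\rho))\big].
\end{equation}
The optimal drift is then $\pa_pH$. Our assumptions will be stated directly
on $H$.

\subsection{Smooth functions of measures}

Let $D$ be a finite product of compact intervals, closed balls and tori, and
let $E$ be $\T$ or $\T\times\{|p|\le r\}$.

\begin{defn}\label{defn-smooth}
A continuous function $\Xi$ on $D\times\cP(E)$ is smooth if, for each $n\ge0$,
\[
(z,s,e)\mapsto\Xi(z,\mu_{s,e}),\qquad
\mu_{s,e}:=\Big(1-\sum_{i=1}^ns_i\Big)\mu+\sum_{i=1}^ns_i\delta_{e_i},
\]
is $C^\infty$ on $D\times\{s_i\ge0,\sum_i s_i\le1\}\times E^n$, and each of
its derivatives is bounded uniformly in $\mu$.
\end{defn}

By the Arzel\`a-Ascoli theorem these derivatives are continuous in $\mu$.
Differentiating at $s=0$ and using the density of atomic measures, one recovers
the usual notion: $\Xi$ has linear functional derivatives of all orders, they
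are $C^\infty$ in all finite dimensional variables, and all the derivatives are
jointly continuous. The Lions derivative is
$\pa_\mu\Xi=\pa_e\frac{\delta\Xi}{\delta\mu}$. By the chain rule, smooth
functions are stable under differentiation, integration against $\mu$, and
composition, including the push forward of $\mu$ by a smooth map. By Taylor's
formula, the substitution of random variables and their laws into a smooth
function is a $C^\infty$ operation for the $L^\infty$-norm. We also use
It\^o's formula along conditional laws, see \cite[Vol.~II, Theorem 4.17]{CD}.

\section{The master equation and the main result}\label{sect-master}

Let $\rho:=(id,\pa_xV(t,\cdot,\mu))_\#\mu$, and let
$(\sigma^*,\theta^*)(t,x,\mu)$ denote the equilibrium volatilities. The master
equation is
\begin{equation}\label{master}
\begin{gathered}
\pa_tV+H(x,\pa_xV,\rho)+\inf_{\sigma,\theta}\Big[\tfrac12(\sigma\sigma^\top
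+\theta\theta^\top):\pa_{xx}V+\theta:\mathcal NV+\ell(\sigma,\theta)\Big]
+\mathcal MV=0,\\
V(T,\cdot,\cdot)=G .
\end{gathered}
\end{equation}
Here, displaying only the integration variables,
\begin{align*}
\mathcal NV&:=\int\pa_{x\mu}V(\tilde x)\,\theta^*(\tilde x)\,\mu(d\tilde x),\\
\mathcal MV&:=\int\Big[\pa_\mu V(\tilde x)\cdot
\pa_pH\big(\tilde x,\pa_xV(t,\tilde x,\mu),\rho\big)
+\tfrac12\pa_{\tilde x\mu}V(\tilde x):
(\sigma^*\sigma^{*\top}+\theta^*\theta^{*\top})(\tilde x)\Big]\mu(d\tilde x)\\
&\qquad+\tfrac12\iint\pa_{\mu\mu}V(\tilde x,\bar x):
\theta^*(\tilde x)\theta^*(\bar x)^\top\mu(d\tilde x)\mu(d\bar x).
\end{align*}
In equilibrium $(\sigma^*,\theta^*)$ attains the infimum in \eqref{master},
that is,
\begin{equation}\label{FOC}
(I+\e\pa_{xx}V)\,\sigma^*=I,\qquad
(I+\e\pa_{xx}V)\,\theta^*+\e\,\mathcal NV=\beta I .
\end{equation}

\begin{defn}
A smooth solution of the master equation is a triple $(V,\sigma^*,\theta^*)$ of
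smooth functions on $[0,T]\times\T\times\cP$ which satisfies
$I+\e\pa_{xx}V>0$, \eqref{master} and \eqref{FOC}.
\end{defn}

\subsection{The assumptions}

A smooth function $F$ on $\T\times\cP$ is \emph{Lasry-Lions monotone} if
\[
MON^{LL}F(\xi,\eta):=\E\big\la\tilde\E[\pa_{x\mu}F(\xi,\cL_\xi,\tilde\xi)
\tilde\eta],\eta\big\ra\ge0\qquad\text{for all }\xi,\eta .
\]
Equivalently, $\int[F(x,\mu)-F(x,\mu')](\mu-\mu')(dx)\ge0$ for all $\mu,\mu'$;
see \cite[Remark 2.4]{GMMZ}.

\begin{assum}\label{assum-G}
$G$ is smooth and Lasry-Lions monotone, and $I+\e\pa_{xx}G>0$.
\end{assum}

The last condition is necessary up to strictness, since the infimum in
\eqref{master} equals $-\infty$ unless $I+\e\pa_{xx}V\ge0$.

We write $H_{px},H_{pp},\dots$ for the derivatives of $H$ at a point
$(\xi,\pi,\cL_{(\xi,\pi)})$, with $(H_{xp})_{ij}=\pa_{x_i}\pa_{p_j}H$. The two
components of the Lions derivative, evaluated at $(\tilde\xi,\tilde\pi)$, carry
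the indices $\rho_1,\rho_2$. For $z=x,p$ put
\[
N_z[\eta,\eta']:=\tilde\E\big[H_{z\rho_1}\tilde\eta+H_{z\rho_2}\tilde\eta'\big].
\]

\begin{assum}\label{assum-H}
For each $r>0$, $H$ is smooth on $E_r\times\cP(E_r)$, where
$E_r:=\T\times\{|p|\le r\}$. Moreover, there is $c_r>0$ such that, whenever
$\pi=\varphi(\xi)$ with $\varphi$ Lipschitz on $\T$ and $|\varphi|\le r$, we
have for all $\eta,\gamma,\zeta$:
\begin{gather}
\E\Big[\la\zeta,H_{pp}\zeta\ra-\la\eta,N_x[\eta,\gamma+\zeta]\ra
+\la\zeta-\gamma,N_p[\eta,\gamma+\zeta]\ra\Big]\le0,\label{HLL}\\
\E\big\la\zeta,H_{pp}\zeta+N_p[0,\zeta]\big\ra\le-c_r\E|\zeta|^2.\label{Hconc}
\end{gather}
\end{assum}

Condition \eqref{HLL} is \cite[Assumption 4.1]{MZ}, and \eqref{Hconc} is
strict concavity in the momentum.

\begin{eg}\label{eg-H}
Let $F$ be smooth and Lasry-Lions monotone, and let $b=a$.

(i) If $f=L(x,a)+F(x,\mu)$ with $L$ smooth and $\pa_{aa}L\ge c_0I$, $c_0>0$,
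then $N_p=0$, $H_{pp}<0$ and $\E\la\eta,N_x\ra=MON^{LL}F(\xi,\eta)$. So
Assumption \ref{assum-H} holds.

(ii) For the price impact cost $f=\frac12|a|^2+\kappa\,a\cdot\E_\nu[a]+F(x,\mu)$
with $\kappa\ge0$, we have $H=-\frac12|p-k\,\E_\rho[p]|^2+F$, where
$k=\frac{\kappa}{1+\kappa}<1$. The left side of \eqref{HLL} equals
$-\E|\zeta|^2+k|\E\zeta|^2-k|\E\gamma|^2-MON^{LL}F(\xi,\eta)$. So Assumption
\ref{assum-H} holds with $c_r=1-k$.
\end{eg}

\subsection{The main result}

\begin{thm}\label{thm-main}
Let $d\ge1$, $T>0$, $\e>0$, $\beta\ge0$, and let Assumptions \ref{assum-G} and
\ref{assum-H} hold. Then the master equation has a unique smooth solution, and
$V(t,\cdot,\cdot)$ is Lasry-Lions monotone for every $t$. If $H$ is given by
\eqref{H}, then the feedback
$\big(\phi(x,\pa_xV,\Phi(\rho)),\sigma^*,\theta^*\big)$ defines a mean field
equilibrium with value $V$, for every initial distribution.
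\end{thm}

The two volatilities have the same weight in $\ell$. The next example, proved
in the Appendix, shows that the weight of $\theta$ cannot be lowered at all.

\begin{eg}\label{eg-counter}
Let $d=1$, $G=0$ and $H=-\frac12p^2+A\cos(2\pi x)$, so that Assumptions
\ref{assum-G} and \ref{assum-H} hold. Replace $\ell$ by
$\frac1{2\e_1}(\sigma-1)^2+\frac1{2\e}\theta^2$ with $0\le\e_1<\e$, where
$\e_1=0$ means $\sigma\equiv1$. If
$A>\frac1{2(\e-\e_1)}+\frac1{2\e^2}+\frac1{\e T}$, then \eqref{master} has no
smooth solution $V$ with smooth minimizers $(\sigma^*,\theta^*)$.
\end{eg}

We prove Theorem \ref{thm-main} along the road map of \cite{GMMZ,MZ}:
propagation of monotonicity, a uniform Lipschitz estimate, and continuation of
local solutions. All three steps are carried out for a conjugate equation,
which we now introduce.

\section{The conjugate master equation}\label{sect-conj}

Let $\psi:\T\times\cP\to\R^d$ be smooth, and put $\Psi(x,\mu):=x+\psi(x,\mu)$
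and
\[
D\Psi(\xi)\eta:=\pa_x\Psi(\xi,\cL_\xi)\eta
+\tilde\E\big[\pa_\mu\Psi(\xi,\cL_\xi,\tilde\xi)\tilde\eta\big].
\]
For $c>0$, we call $\Psi$ \emph{$c$-monotone} if
$\E\la D\Psi(\xi)\eta,\eta\ra\ge c\,\E|\eta|^2$ for all $\xi,\eta$. The proof
of the following inverse function lemma is in the Appendix.

\begin{lem}\label{lem-inv}
Let $\Psi$ be $c$-monotone. Then $\la\pa_x\Psi\,v,v\ra\ge c|v|^2$ everywhere,
and
\[
(x,\mu)\mapsto(y,m):=\big(\Psi(x,\mu),\Psi(\cdot,\mu)_\#\mu\big)
\]
is a bijection of $\T\times\cP$. Its inverse has the same form, with a smooth
function $\psi^-$ in place of $\psi$. If $\psi$ is also smooth in a parameter
$t\in[0,T]$ and $c$ does not depend on $t$, then $\psi^-$ is smooth in
$(t,y,m)$.
\end{lem}

By Assumption \ref{assum-G} and compactness, $\Psi^G:=id+\e\pa_xG$ is
$c$-monotone for some $c>0$. Let $(x,\mu)$ be the preimage of $(y,m)$ under the
corresponding bijection, and define the smooth function
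\begin{equation}\label{g}
g(y,m):=G(x,\mu)+\tfrac\e2|\pa_xG(x,\mu)|^2 .
\end{equation}
Since $\mu$ depends only on $m$, and $y=x+\e\pa_xG(x,\mu)$, we get
\begin{equation}\label{gy}
\pa_yg=\pa_xG(x,\mu),\qquad x=y-\e\pa_yg,\qquad
I-\e\pa_{yy}g=\big(I+\e\pa_{xx}G(x,\mu)\big)^{-1}.
\end{equation}

Next let $\varsigma(y,p):=(y-\e p,p)$ and
$K(y,p,\varrho):=H(y-\e p,p,\varsigma_\#\varrho)$. Then $\pa_yK=H_x$ and
$\pa_pK=H_p-\e H_x$. The \emph{conjugate equation} is the MFGC master equation
with additive noises and Hamiltonian $K$:
\begin{equation}\label{conj}
\begin{aligned}
&\pa_tW+\tfrac{1+\beta^2}2\tr\pa_{yy}W+K(y,\pa_yW,\varrho)
+\tfrac{\beta^2}2\iint\tr\pa_{mm}W(\tilde y,\bar y)\,m(d\tilde y)m(d\bar y)\\
&+\int\Big[\pa_mW(\tilde y)\cdot\pa_pK\big(\tilde y,\pa_yW(t,\tilde y,m),
\varrho\big)+\tr\big(\tfrac{1+\beta^2}2\pa_{\tilde ym}W+\beta^2\pa_{ym}W\big)
(\tilde y)\Big]m(d\tilde y)=0,
\end{aligned}
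\end{equation}
where $\varrho:=(id,\pa_yW(t,\cdot,m))_\#m$.

\begin{rem}
For $H=-\frac12|p|^2+F(x,\mu)$ we have $\pa_{pp}K=-I+\e^2\pa_{xx}F$, so $K$
need not be concave in $p$. Also $K$ depends on the law of the momentum,
although $H$ does not. Thus even a standard MFG is conjugate to a game of
controls.
\end{rem}

Local solvability needs no monotonicity. Results of this type are well known
\cite{CCD,CD,MZZ2}. We need a smooth version with a precise dependence of the
time step, and we prove it in the Appendix.

\begin{prop}\label{prop-local}
For each $\Lambda\ge1$ there is $\delta>0$, depending only on $\Lambda$, $d$,
$\e$ and $H$, with the following property. Let $h$ be smooth on $\T\times\cP$,
with $|\pa_yh|\le\Lambda$ and
\[
|\pa_yh(y,m)-\pa_yh(y',m')|\le\Lambda\big(|y-y'|+W_2(m,m')\big).
\]
Then \eqref{conj} has a smooth solution on $[t_1-\delta,t_1]$ with
$W(t_1,\cdot,\cdot)=h$.
\end{prop}

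Let $W$ be a smooth solution of \eqref{conj} on $[t_1,T]$ with
$W(T,\cdot,\cdot)=g$, and put
\[
U:=\pa_yW,\qquad Q:=\pa_{yy}W,\qquad R:=I-\e Q,\qquad
\Psi_t:=id-\e U(t,\cdot,\cdot).
\]
For $t_0\in[t_1,T]$, consider on $[t_0,T]$ the equation
\begin{equation}\label{flow}
dY_t=\pa_pK(Y_t,P_t,\varrho_t)\,dt+dB_t+\beta\,dB^0_t,\qquad
P_t:=U(t,Y_t,m_t),\qquad X_t:=Y_t-\e P_t .
\end{equation}
The \emph{population} starts from an $\cF^1_{t_0}$-measurable $\xi$ and defines
$m_t:=\cL_{Y_t}$ and $\varrho_t:=\cL_{(Y_t,P_t)}$. A \emph{tagged} agent solves
the same equation, with these measures, from a point $y$. We use the same
letters for both, and tildes always refer to the population. The coefficients
are Lipschitz, so \eqref{flow} is wellposed.

Differentiate \eqref{conj} in $y$ and apply It\^o's formula. With $Q$, $R$ and
the derivatives of $H$ evaluated along the flow, and with
$Z:=\beta\big(Q+\int\pa_mU\,dm_t\big)$, we obtain
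\begin{equation}\label{XP}
dP=-H_x\,dt+Q\,dB+Z\,dB^0,\qquad
dX=H_p\,dt+R\,dB+(\beta I-\e Z)\,dB^0 .
\end{equation}
Writing $dA\simeq a\,dt$ when $A-\int a\,dt$ is a martingale, we also have
\begin{equation}\label{dW}
dW(t,Y_t,m_t)\simeq-(K-P\cdot\pa_pK)\,dt .
\end{equation}

\section{Propagation of Lasry-Lions monotonicity}\label{sect-LL}

In this section and in Proposition \ref{prop-Lip} we let Assumptions
\ref{assum-G} and \ref{assum-H} hold, we take $W$ as above with $t_1\in[0,T]$,
and we assume that
\begin{equation}\label{Rpos}
R>0\quad\text{on }[t_1,T]\times\T\times\cP .
\end{equation}
The constants $c,C>0$ depend only on $d,T,\e,H,G$. In particular, they do not
depend on $t_1$.

Replace the initial conditions $\xi,y$ in \eqref{flow} by $\xi+s\eta$ and
$y+sv$, with $\eta$ bounded, and differentiate at $s=0$. The noises are
additive, so the derivatives exist in $L^\infty$, and
\begin{equation}\label{var}
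\delta P=Q\,\delta Y+\Upsilon,\qquad
\Upsilon:=\tilde\E\big[\pa_mU(t,Y_t,m_t,\tilde Y_t)\,\delta\tilde Y_t\big],
\qquad\delta X=\delta Y-\e\,\delta P .
\end{equation}
From \eqref{flow} and \eqref{XP},
\begin{equation}\label{dvar}
d\,\delta X\simeq\delta H_p\,dt,\qquad
d\,\delta P\simeq-\delta H_x\,dt,\qquad
d\,\delta Y=(\delta H_p-\e\,\delta H_x)\,dt,
\end{equation}
where $\delta H_z:=H_{zx}\delta X+H_{zp}\delta P+N_z[\delta X,\delta P]$ for
$z=x,p$. The key point is that $\delta Y$ has no martingale part.

Take $\eta=0$ and let $v$ run through a basis. Then $\delta P=Q\delta Y$ and
$\delta X=R\delta Y$, and the matrix formed by the $\delta Y$ is invertible.
So \eqref{dvar} gives
\begin{equation}\label{Riccati}
dQ\simeq-S\,dt,\qquad S:=RH_{xx}R+RH_{xp}Q+QH_{px}R+QH_{pp}Q .
\end{equation}

We first bound $R$ from above. Since $R$ will turn out to be
$\sigma^*=(I+\e\pa_{xx}V)^{-1}$, this is the estimate that keeps $V$ away from
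the constraint.

\begin{prop}\label{prop-Hess}
We have $|U|\le\sqrt d/\e$ and $|Q|\le C$.
\end{prop}

\begin{proof}
On each line in the $i$-th coordinate direction, $U_i$ is $1$-periodic, it
vanishes somewhere, and its derivative is less than $1/\e$ by \eqref{Rpos}.
Hence $|U_i|\le1/\e$. From now on, all the derivatives of $H$ that we use are
therefore bounded by $C$ along the flow.

For a tagged agent, It\^o's formula for $|P|^2$ and \eqref{XP} give
$\E\int_{t_0}^T|Q|^2dt\le C$. Since $|S|\le C(1+|Q|^2)$, \eqref{Riccati} yields
\[
|Q(t_0,y,m)|\le\sup|\pa_{yy}g|+C\,\E\int_{t_0}^T(1+|Q|^2)\,dt\le C .\qedhere
\]
\end{proof}

\begin{thm}\label{thm-LL}
For all $t\in[t_1,T]$ and all $\xi,\eta$, with $\eta':=D\Psi_t(\xi)\eta$,
\begin{equation}\label{cocoercive}
\E\la\eta',\eta\ra\ \ge\ \E\big\la R^{-1}(t,\xi,\cL_\xi)\eta',\eta'\big\ra
\ \ge\ c\,\E|\eta'|^2 .
\end{equation}
\end{thm}

\begin{proof}
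The second inequality follows from $0<R\le CI$. For the first one we may assume
that $\eta$ is bounded. Start the population at $t_0=t$, and let
$\Gamma:=QR^{-1}$, so that $R^{-1}=I+\e\Gamma$. Define
\begin{equation}\label{I}
\mathcal I(s):=\E\big[\la\delta Y_s,\delta X_s\ra
-\la R^{-1}\delta X_s,\delta X_s\ra\big]
=\e\,\E\la\delta P_s-\Gamma\delta X_s,\delta X_s\ra .
\end{equation}
As $\delta X_t=\eta'$, we have to show that $\mathcal I(t)\ge0$. By \eqref{gy},
at time $T$ we have $P_T=\pa_xG(X_T,\cL_{X_T})$ and
$\Gamma=\pa_{xx}G(X_T,\cL_{X_T})$. Hence
$\mathcal I(T)=\e\,\E[MON^{LL}G(X_T,\delta X_T)]\ge0$. It remains to prove that
$\mathcal I$ is nonincreasing.

The product $\la\delta Y,\delta X\ra$ has no It\^o correction. The function
\[
(R,x)\mapsto\la R^{-1}x,x\ra=\sup_v\big[2v\cdot x-\la Rv,v\ra\big]
\]
is jointly convex, so its It\^o correction is nonnegative. All the processes
are bounded, and $R$ stays in a compact set of positive definite matrices. By
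\eqref{dvar} and \eqref{Riccati}, the measure $d\mathcal I$ is thus bounded
above by $ds$ times
\[
\E\Big[\la\delta H_p-\e\delta H_x,\delta X\ra+\la\delta Y,\delta H_p\ra
-2\la R^{-1}\delta X,\delta H_p\ra
+\e\la R^{-1}SR^{-1}\delta X,\delta X\ra\Big].
\]
Put $\gamma:=\Gamma\delta X$ and $\zeta:=\delta P-\gamma$. Then
\begin{gather*}
\delta Y=\delta X+\e(\gamma+\zeta),\qquad R^{-1}\delta X=\delta X+\e\gamma,\\
R^{-1}SR^{-1}=H_{xx}+H_{xp}\Gamma+\Gamma H_{px}+\Gamma H_{pp}\Gamma .
\end{gather*}
The expectation above therefore equals $\e$ times
\begin{align*}
&\E\Big[\la\zeta-\gamma,\delta H_p\ra-\la\delta X,\delta H_x\ra
+\la\delta X,H_{xx}\delta X\ra+2\la\delta X,H_{xp}\gamma\ra
+\la\gamma,H_{pp}\gamma\ra\Big]\\
&=\E\Big[\la\zeta,H_{pp}\zeta\ra-\la\delta X,N_x[\delta X,\gamma+\zeta]\ra
+\la\zeta-\gamma,N_p[\delta X,\gamma+\zeta]\ra\Big].
\end{align*}
By \eqref{Rpos}, $\Psi_s(\cdot,m_s)$ is a diffeomorphism. So, for fixed
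$\omega^0$, $P_s$ is a Lipschitz function of $X_s$. Applying \eqref{HLL} for
each $\omega^0$, we see that the last expression is nonpositive.
\end{proof}

\section{Global wellposedness}\label{sect-global}

\subsection{Uniform estimates for the transform and its inverse}

\begin{prop}\label{prop-Lip}
For all $t\in[t_1,T]$:

(i) $|U(t,y,m)-U(t,y',m')|\le C\big(|y-y'|+W_2(m,m')\big)$;

(ii) $\Psi_t$ is $c$-monotone. In particular, $R\ge cI$.
\end{prop}

\begin{proof}
Start the flow at $t_0=t$. For the population,
$\delta X_s=D\Psi_s(Y_s)\delta Y_s$. Applying \eqref{cocoercive} for each
$\omega^0$, we get $\|\delta X_s\|\le C\|\delta Y_s\|$, and hence also
$\|\delta P_s\|\le C\|\delta Y_s\|$. The last equation in \eqref{dvar} and
Gronwall's inequality then give
\begin{equation}\label{twosided}
c\|\eta\|\le\|\delta Y_s\|\le C\|\eta\|,\qquad s\in[t,T],\ \text{a.s.}
\end{equation}
Consequently $|N_z[\delta X,\delta P]|\le C\|\eta\|$, also when $N_z$ is
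evaluated at a tagged agent.

(i) Consider a tagged agent, and substitute $\delta P=Q\delta Y+\Upsilon$ and
$\delta X=R\delta Y-\e\Upsilon$ in \eqref{dvar}. By \eqref{Riccati}, the terms
containing $\delta Y$ cancel in the drift of $\Upsilon=\delta P-Q\delta Y$, and
\[
d\Upsilon\simeq-\Big[R\big((H_{xp}-\e H_{xx})\Upsilon+N_x\big)
+Q\big((H_{pp}-\e H_{px})\Upsilon+N_p\big)\Big]ds .
\]
By Proposition \ref{prop-Hess}, this drift is bounded by
$C(|\Upsilon|+\|\eta\|)$. Moreover $|\Upsilon_T|\le C\|\eta\|$, because $g$ is
smooth. Gronwall's inequality in $L^\infty$ gives
\[
\big|\tilde\E[\pa_mU(t,y,\cL_\xi,\tilde\xi)\tilde\eta]\big|=|\Upsilon_t|
\le C\|\eta\| .
\]
Together with $|Q|\le C$, this proves (i).

(ii) For the population, let $\chi(s):=\E\la\delta Y_s,\delta X_s\ra$. By
\eqref{dvar},
\[
\chi'=\e\,\E\la\delta P,\delta H_p\ra
+\E\la\delta X,2\delta H_p-\e\delta H_x\ra .
\]
We use \eqref{Hconc} with $r=\sqrt d/\e$, then Young's inequality, and then
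\eqref{cocoercive}:
\[
\chi'\le-\e c_r\E|\delta P|^2
+C\,\E\big[\|\delta X\|\,(\|\delta X\|+\|\delta P\|)\big]
\le C\,\E|\delta X|^2\le C\chi .
\]
Hence $\chi(t)\ge c\chi(T)$. Since $\delta Y_T=D\Psi^G(X_T)\delta X_T$, we have
$\|\delta Y_T\|\le C\|\delta X_T\|$. By \eqref{cocoercive} and
\eqref{twosided},
\[
\E\la D\Psi_t(\xi)\eta,\eta\ra=\chi(t)\ge c\,\E|\delta X_T|^2
\ge c\,\E|\delta Y_T|^2\ge c\,\E|\eta|^2 .
\]
The bound on $R=\pa_y\Psi_t$ follows from Lemma \ref{lem-inv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

{\it Step 1. The conjugate equation.} Let $\Lambda\ge1$ exceed the bounds on
$U$ in Propositions \ref{prop-Hess} and \ref{prop-Lip} (i), and let $\delta$ be
given by Proposition \ref{prop-local}. Suppose that $W$ has been constructed on
$[t_1,T]$ and satisfies \eqref{Rpos}. For $t_1=T$ this holds by \eqref{gy}.

Proposition \ref{prop-local} extends $W$ to $[t_2,T]$, where
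$t_2:=(t_1-\delta)^+$. The extension is smooth across $t_1$, because
\eqref{conj} expresses the time derivatives through the other ones. If $R>0$ on
$[t,T]$ for some $t\in[t_2,t_1]$, then $R\ge cI$ there by Proposition
\ref{prop-Lip} (ii), with $c$ independent of $t$. As $\T\times\cP$ is compact,
the set of such $t$ is open and closed in $[t_2,t_1]$. So \eqref{Rpos} holds on
$[t_2,T]$. After finitely many steps we obtain a smooth solution $W$ on
$[0,T]$, and all the $\Psi_t$ are $c$-monotone.

\smallskip
{\it Step 2. Existence.} By Lemma \ref{lem-inv}, the relations
$x=\Psi_t(y,m)$ and $\mu=\Psi_t(\cdot,m)_\#m$ determine $(y,m)$ from
$(t,x,\mu)$. They also define smooth functions of $(t,x,\mu)$ by
\[
V:=W-\tfrac\e2|U|^2,\qquad\sigma^*:=R,\qquad
\theta^*:=\beta\Big(R-\e\int\pa_mU\,dm\Big),
\]
where the right sides are evaluated at $(t,y,m)$. By \eqref{g} and \eqref{gy},
$V(T,\cdot,\cdot)=G$. Since $m$ does not depend on $x$ and $\pa_xy=R^{-1}$,
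\[
\pa_xV=U,\qquad I+\e\pa_{xx}V=R^{-1}>0 .
\]
This gives the first identity in \eqref{FOC}.

Fix $(t_0,x,\mu)$ and start \eqref{flow} from the corresponding $(y,m)$. Let
$\mu_t$ be the conditional law of the population's $X_t$. Then
$P_t=\pa_xV(t,X_t,\mu_t)$, and \eqref{XP} reads
\begin{equation}\label{X*}
dX=H_p\,dt+\sigma^*\,dB+\theta^*\,dB^0,\qquad
\sigma^*=I-\e Q,\qquad\theta^*=\beta I-\e Z .
\end{equation}
Apply It\^o's formula to $\pa_xV(t,X_t,\mu_t)$ for the tagged agent, and
compare the $dB^0$ terms with \eqref{XP}. The integrands are continuous, so
$Z=\pa_{xx}V\theta^*+\mathcal NV$ at $(t_0,x,\mu)$. This is the second identity
in \eqref{FOC}. Next, by \eqref{XP} and \eqref{dW},
\begin{align*}
dV(t,X_t,\mu_t)&\simeq-\Big[K-P\cdot\pa_pK-\e P\cdot H_x
+\tfrac\e2\big(|Q|^2+|Z|^2\big)\Big]dt\\
&=-\big[H-P\cdot H_p+\ell(\sigma^*,\theta^*)\big]dt .
\end{align*}
Compare this drift, at $t=t_0$, with the one given by It\^o's formula along
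\eqref{X*}. We obtain \eqref{master} with the bracket evaluated at
$(\sigma^*,\theta^*)$. By \eqref{FOC} and $I+\e\pa_{xx}V>0$, this point is the
minimizer. For $t_0=T$ we conclude by continuity.

\smallskip
{\it Step 3. Monotonicity.} In \eqref{I} we now have $\Gamma=\pa_{xx}V$, so
$\mathcal I(t)=\e\,MON^{LL}V(t,\cdot,\cdot)(X_t,\delta X_t)$ at the initial
time $t$. The pair $(X_t,\delta X_t)$ is arbitrary, by Lemma \ref{lem-inv} and
because $D\Psi_t(\xi)$ is onto $L^2$ by the Lax-Milgram theorem. So Theorem
\ref{thm-LL} says that $V(t,\cdot,\cdot)$ is Lasry-Lions monotone.

\smallskip
{\it Step 4. Uniqueness.} Let $(V',\sigma',\theta')$ be another smooth
solution. Solve its analogue of the first equation in \eqref{X*}, for a
population and a tagged agent starting from $(t_0,x,\mu)$. Call the solution
$X'$, and let $P':=\pa_xV'(t,X',\mu'_t)$. Differentiate \eqref{master} in $x$,
using the envelope theorem for the infimum. It\^o's formula and \eqref{FOC}
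give
\[
dP'=-H_x\,dt+\e^{-1}(I-\sigma')\,dB+\e^{-1}(\beta I-\theta')\,dB^0 .
\]
Hence $Y':=X'+\e P'$ satisfies
$dY'=\pa_pK(Y',P',\varrho')\,dt+dB+\beta\,dB^0$, where $m'$ and $\varrho'$
denote the conditional laws of the population's $Y'$ and $(Y',P')$.

Let $\Delta_t:=P'_t-U(t,Y'_t,m'_t)$. By \eqref{gy}, $\Delta_T=0$. By It\^o's
formula and the equation for $U$, the drift of $\Delta$ at time $t$ is bounded
by a constant times the larger of the $L^\infty$-norms of $\Delta_t$ for the
population and for the tagged agent. So $\Delta=0$ by Gronwall's inequality.

Thus $(Y',P')$ solves \eqref{flow}, and its initial condition is mapped to
$(x,\mu)$ by $\Psi_{t_0}$. By Lemma \ref{lem-inv}, $X'$ is the process $X$ of
Step 2. Therefore $(\sigma',\theta')=(\sigma^*,\theta^*)$, and both $V'$ and
$V$ equal
$\E\big[G(X_T,\mu_T)+\int_{t_0}^T(H-P\cdot H_p+\ell(\sigma^*,\theta^*))dt\big]$
at $(t_0,x,\mu)$.

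\smallskip
{\it Step 5. Verification.} Let $\mu_t$, $\rho_t$ be the flows generated by
\eqref{X*} from time $0$, and let $\nu_t:=\Phi(\rho_t)$. For any control
$\alpha$ with state $X^\alpha$, It\^o's formula and \eqref{master} give
\begin{equation}\label{verif}
\begin{aligned}
J(\alpha;\nu)-\E V(0,X^\alpha_0,\mu_0)=\E\int_0^T\Big[&\pa_xV\cdot b+f-H\\
&+\tfrac1{2\e}(\Sigma-\Sigma^*):(I+\e\pa_{xx}V)(\Sigma-\Sigma^*)\Big]dt,
\end{aligned}
\end{equation}
where $\Sigma:=(\sigma,\theta)$, $\Sigma^*:=(\sigma^*,\theta^*)$, and all
functions are evaluated along $X^\alpha$. The integrand is nonnegative, and it
vanishes for the feedback in the statement. This feedback reproduces $\nu_t$,
by the definition of $\Phi$. \qed

\section{Convergence of the $N$-player game}\label{sect-N}

We now take $b$ and $f$ as in Example \ref{eg-H} (i). Player $i$ has dynamics
\[
dX^i=a^i\,dt+\sigma^i\,dB^i+\theta^i\,dB^0,
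\]
where $B^0,\dots,B^N$ are independent, and the initial states are i.i.d.\ with
law $\mu_0$ and independent of the noises. Her control $\alpha^i$ is any square
integrable process adapted to all the noises and initial states. Her cost
$J^i$ is \eqref{cost} with $\mu_t$ replaced by
$\mu^{N,i}_t:=\frac1{N-1}\sum_{j\ne i}\delta_{X^j_t}$. A profile is a
\emph{$\kappa$-Nash equilibrium} if no player can lower her cost by more than
$\kappa$ while the other control processes stay fixed.

Let $(\bar X^i,\bar\alpha^i)$ be the equilibrium state and control of Theorem
\ref{thm-main}, driven by $X^i_0$, $B^i$ and $B^0$, and let $\mu_t$ be the
equilibrium flow. Put $\|\alpha\|_T^2:=\E\int_0^T|\alpha_t|^2dt$.

\begin{thm}\label{thm-N}
Let $b,f$ be as in Example \ref{eg-H} (i), and let Assumption \ref{assum-G}
hold. Then the mean field equilibrium is unique. Moreover, there is a constant
$C$ such that, for all $N\ge2$ and all $\mu_0$:

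(i) $(\bar\alpha^1,\dots,\bar\alpha^N)$ is a $\frac CN$-Nash equilibrium;

(ii) every $\kappa$-Nash equilibrium satisfies
\[
\frac1N\sum_{i=1}^N\Big(\E\sup_{t\le T}|X^i_t-\bar X^i_t|^2
+\|\alpha^i-\bar\alpha^i\|_T^2\Big)\le C\Big(\kappa+\frac1N\Big).
\]
\end{thm}

\begin{proof}
We combine the regularity of $V$ with the uniqueness argument of Lasry-Lions.
Write $J(\alpha;\mu)$ for the cost against a flow $\mu$. The feedback
$\alpha^*(t,x):=(\pa_pH,\sigma^*,\theta^*)(t,x,\mu_t)$ is uniformly Lipschitz in
$x$. The integrand in \eqref{verif} is at least
$c|\alpha_t-\alpha^*(t,X^\alpha_t)|^2$, and \eqref{verif} remains valid in the
$N$-player filtration. Since
\begin{equation}\label{Xa}
\E\sup_{s\le t}|X^\alpha_s-\bar X_s|^2
\le C\,\E\int_0^t|\alpha_s-\bar\alpha_s|^2ds,
\end{equation}
Gronwall's inequality gives
\begin{equation}\label{growth}
J(\alpha;\mu)-J(\bar\alpha;\mu)\ge c\|\alpha-\bar\alpha\|_T^2 .
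\end{equation}

Let $F_t:=F$ for $t<T$, $F_T:=G$, and $\tau(dt):=dt+\delta_T(dt)$. If
$(\alpha',\mu')$ is a mean field equilibrium with the same initial state, then
\[
0\ge J(\alpha';\mu')-J(\bar\alpha;\mu')\ge c\|\alpha'-\bar\alpha\|_T^2
+\E\iint\big[F_t(x,\mu'_t)-F_t(x,\mu_t)\big](\mu'_t-\mu_t)(dx)\,\tau(dt).
\]
The last term is nonnegative, so $\alpha'=\bar\alpha$.

For any profile, \eqref{growth} implies, with
$e^i_t:=F_t(\cdot,\mu^{N,i}_t)-F_t(\cdot,\mu_t)$,
\begin{equation}\label{dev}
J^i(\alpha^i,\alpha^{-i})-J^i(\bar\alpha^i,\alpha^{-i})
\ge c\|\alpha^i-\bar\alpha^i\|_T^2
+\E\int\big[e^i_t(X^i_t)-e^i_t(\bar X^i_t)\big]\tau(dt).
\end{equation}
Let $\mu^N_t$ and $\bar\mu^N_t$ be the empirical measures of the $X^j_t$ and of
the $\bar X^j_t$. Given $B^0$, the $\bar X^j_t$ are i.i.d.\ with law $\mu_t$. So
$\E\|\bar\mu^N_t-\mu_t\|^2_{H^{-k}}\le C/N$ for $k>d/2$. As $F_t$ is smooth,
\begin{equation}\label{LLN}
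\E\sup_x\big|\pa_xF_t(x,\bar\mu^N_t)-\pa_xF_t(x,\mu_t)\big|^2\le\frac CN .
\end{equation}
The same bound holds for the empirical measure of $N-1$ of the $\bar X^j_t$.

(i) Take $\alpha^{-i}=\bar\alpha^{-i}$. By \eqref{Xa} and \eqref{LLN}, the right
side of \eqref{dev} is at least $cs^2-CN^{-1/2}s\ge-C/N$, where
$s:=\|\alpha^i-\bar\alpha^i\|_T$.

(ii) Now the left side of \eqref{dev} is at most $\kappa$. Replacing
$\mu^{N,i}_t$ by $\mu^N_t$ changes $e^i_t$ by at most $C/N$. Average over $i$,
and let $s^2:=\frac1N\sum_i\|\alpha^i-\bar\alpha^i\|^2_T$. Then
\[
cs^2\le\kappa+\frac CN-\E\iint\big[F_t(x,\mu^N_t)-F_t(x,\mu_t)\big]
(\mu^N_t-\bar\mu^N_t)(dx)\,\tau(dt).
\]
By monotonicity, the right side does not decrease if we replace
$F_t(x,\mu^N_t)$ by $F_t(x,\bar\mu^N_t)$. Then \eqref{Xa} and \eqref{LLN} give
$cs^2\le\kappa+C/N+CN^{-1/2}s$, and (ii) follows.
\end{proof}

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{lem-inv}.}
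The monotonicity inequality depends only on the joint law of $(\xi,\eta)$. Take
$\eta=\iota\,v\,{\bf 1}_{\{\xi\in O\}}$, where $O\subset\T$ is open and $\iota$
is a symmetric sign independent of $\xi$. The term with $\pa_\mu\Psi$ vanishes.
So $\la\pa_x\Psi(x,\mu)v,v\ra\ge c|v|^2$ when $\mu$ has full support, and then
for all $\mu$ by continuity. In particular, $\Psi(\cdot,\mu)$ is a
diffeomorphism of $\R^d$ which commutes with integer translations.

Fix $m\in\cP$. On $L^2(m;\R^d)$ the map
\begin{equation}\label{zero}
h\mapsto h+\psi\big(id+h,(id+h)_\#m\big)
\end{equation}
is Lipschitz and strongly monotone, so it has exactly one zero $h$. Put
$\mu:=(id+h)_\#m$ and $\psi^-(\cdot,m):=\Psi(\cdot,\mu)^{-1}-id$. Then
$\psi^-(\cdot,m)=h$ $m$-a.e., and $\Psi(\cdot,\mu)_\#\mu=m$. Conversely, if
$\Psi(\cdot,\mu')_\#\mu'=m$, then $\Psi(\cdot,\mu')^{-1}-id$ is a zero of
\eqref{zero}, and so $\mu'=\mu$. We thus have a continuous bijection of a
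compact space. Its inverse is continuous, and so is
$\psi^-(y,m)=-\psi(x,\mu)$.

To check Definition \ref{defn-smooth}, replace $m$ by $m_{s,e}$. Take as
unknowns a function $h\in C(\T;\R^d)$ and vectors $h_0,\dots,h_n$, which stand
for $\psi^-(\cdot,m_{s,e})$ and for its values at $y,e_1,\dots,e_n$. Regard
them as one function on the disjoint union of $\T$ and $n+1$ points, carrying
the masses $(1-\sum_is_i)m$, $0$, $s_1,\dots,s_n$. The vanishing of
\eqref{zero} is then an equation which is $C^\infty$ in the unknowns and in
$(t,y,s,e)$, with bounds uniform in $m$. Its linearization is
\[
k\mapsto\pa_x\Psi\,k+\int\pa_\mu\Psi\,k\,dm_{s,e}.
\]
This operator is invertible in $L^2$ by the Lax-Milgram theorem. It is then
invertible for the supremum norm, because $|(\pa_x\Psi)^{-1}|$ and
$|\pa_\mu\Psi|$ are bounded. The inverse is bounded uniformly in $m$ and in the
parameters. The implicit function theorem completes the proof. \qed

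\medskip
\noindent{\bf Proof of Proposition \ref{prop-local}.}
Fix $t_0\in[t_1-\delta,t_1]$ and $m\in\cP$. Let $\mathbb B$ be the space of
bounded continuous processes $(A,P)$ on $[t_0,t_1]$, adapted to the increments
of $(B,B^0)$ after $t_0$, with the norm
$\max(4\Lambda\|A\|_\infty,\|P\|_\infty)$. For
$\Theta=(A^y,P^y)_{y\in\T}\in C(\T;\mathbb B)$, put
\[
Y^y_t:=y+A^y_t+B_t-B_{t_0}+\beta(B^0_t-B^0_{t_0}),\qquad
\varrho_t:=\int\cL_{(Y^y_t,P^y_t)}\,m(dy),
\]
and let $m_t$ be the first marginal of $\varrho_t$. Define
$\mathcal T\Theta=(\hat A,\hat P)$ by
\begin{align*}
\hat A^y_t&:=\int_{t_0}^t\pa_pK(Y^y_s,P^y_s,\varrho_s)\,ds,\\
\hat P^y_t&:=\E\Big[\pa_yh(Y^y_{t_1},m_{t_1})
+\int_t^{t_1}\pa_yK(Y^y_s,P^y_s,\varrho_s)\,ds\,\Big|\,\cF^0_t\otimes\cF^1_t\Big].
\end{align*}
On the set $\{|P|\le\Lambda+1\}$ we have $|\hat P|\le\Lambda+C\delta$, and
$\mathcal T$ has Lipschitz constant at most $\frac12+C\delta$. Here $C$ depends
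only on $\Lambda,d,\e,H$. Choose $\delta$ with $C\delta\le\frac14$. Then
$\mathcal T$ has a unique fixed point in this set. It is continuous in $m$,
because $\mathcal T\Theta$ is continuous in $m$ for each $\Theta$.

Now replace $m$ by $m_{s,e}$, and add $n+1$ unknowns in $\mathbb B$ for the
agents starting from $y,e_1,\dots,e_n$. The enlarged map is still a
contraction. It is composed of substitutions into smooth functions and of
bounded linear operators. Hence it is $C^\infty$ in the unknowns and in
$(y,s,e)$, with bounds uniform in $(t_0,m)$. By the uniform contraction
principle its fixed point is $C^\infty$ in $(y,s,e)$, again with uniform
bounds. By uniqueness, the additional unknowns equal $\Theta^y$ and
$\Theta^{e_i}$. Therefore
\[
W(t_0,y,m):=\E\Big[h(Y^y_{t_1},m_{t_1})+\int_{t_0}^{t_1}
\big(K-P^y\cdot\pa_pK\big)(Y^y_s,P^y_s,\varrho_s)\,ds\Big]
\]
is smooth in $(y,m)$, uniformly in $t_0$. Let $\nabla Y$ be the derivative of
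$Y^y$ in $y$ along a direction $v$. It is absolutely continuous in time, and
the product rule gives
\[
\pa_yW\cdot v=\E\Big[P_{t_1}\cdot\nabla Y_{t_1}+\int_{t_0}^{t_1}
\big(\pa_yK\cdot\nabla Y_s\,ds-P_s\cdot d\nabla Y_s\big)\Big]=P^y_{t_0}\cdot v .
\]

For $t\in[t_0,t_1]$, substitute $(Y^y_t,m_t)$ for $(y,m)$ in the fixed point
with initial time $t$. By independence of the increments, this gives a solution
of the same system on $[t,t_1]$ with initial values $Y^y_t$. That system is
also a contraction, so the two solutions agree. Hence
$P^y_t=\pa_yW(t,Y^y_t,m_t)$ and
\[
W(t_0,y,m)=\E\Big[W(t,Y^y_t,m_t)
+\int_{t_0}^t\big(K-P^y\cdot\pa_pK\big)\,ds\Big].
\]
This shows first that $W$ is $\frac12$-H\"older in time. By the uniform bounds,
all its derivatives in $(y,m)$ are then continuous in time. Next apply It\^o's
formula to $W(t,\cdot,\cdot)$, divide by $t-t_0$ and let $t\downarrow t_0$. The
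right time derivative of $W$ exists and is given by \eqref{conj}. It is
continuous, so $W$ solves \eqref{conj}. Differentiating \eqref{conj} repeatedly
shows that $W$ is smooth in $(t,y,m)$. \qed

\medskip
\noindent{\bf Proof of Example \ref{eg-counter}.}
Suppose that a smooth solution exists. As in Step 5 of the proof of Theorem
\ref{thm-main}, $V$ is the value of the control problem of a single agent. This
problem does not involve the population, so $V=u(t,x)$ and $\mathcal NV=0$. The
infimum over $\theta$ is finite only if $u_{xx}\ge-1/\e$, and it is then zero.
By periodicity, $|u_x|\le1/\e$. The equation becomes
\[
-u_t=\frac{u_{xx}}{2(1+\e_1u_{xx})}-\frac12u_x^2+A\cos(2\pi x),
\qquad u(T,\cdot)=0 .
\]
The first term on the right lies between $-\frac1{2(\e-\e_1)}$ and
$\frac12u_{xx}$. Evaluating at $x=0$ and integrating over $\T$, respectively,
we get
\[
u(0,0)\ge T\Big(A-\frac1{2(\e-\e_1)}-\frac1{2\e^2}\Big)>\frac1\e,\qquad
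\int_\T u(0,x)\,dx\le0 .
\]
This contradicts $|u_x|\le1/\e$. \qed

\end{document}
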